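# Sign vectors and connected components of cluster manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gekhtman, Shapiro and Vainshtein that identifies the connected components of a real cluster manifold with the orbits of a group generated by transvections over $\mathbb F_2$. The orbit of the sign vector of a point turns out not to depend on the cluster, and so it is a locally constant function. The same matrix identity yields the description of compatible Poisson brackets. As an application, we count the components of refined open Bruhat cells in real Grassmannians.

## 0. Introduction

This note concerns the real manifold $\mathcal X^0$ attached in [GSV1] to a cluster algebra of geometric type [FZ]. It is a union of tori $(\mathbb R\setminus0)^n$, one for each cluster, and usually there are infinitely many of them. The main result of [GSV1], Theorem 2.10, says that its components are counted by the orbits of a group $\Gamma$ acting on $\mathbb F_2^n$, which can be read off from a single cluster.

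For double Bruhat cells, such a description is due to Zelevinsky [Z]. He examines the walls between octants in one torus and its neighbors, and then shows that the rest of the cell has codimension at least two. Similar codimension statements are known for cluster varieties under coprimality assumptions [BFZ, GHK], but they fail in general. The argument in [GSV1] repeats the analysis of walls. It then transports walls from one cluster to another by substitutions in the exchange relations, and applies this to the walls crossed by a path. See also the book [GSV2].

Our proof needs neither walls nor codimension estimates. A new cluster variable is a sum of two monomials, so it has the sign of one of them. Hence a sign vector is transformed by one of two linear maps $E_+$, $E_-$. These maps differ by a generator of $\Gamma$, and both conjugate $\Gamma$ to the group of the new cluster. The *orbit* of the sign vector is therefore the same in every cluster, and this invariant separates the components.

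The algebra behind this is known. The matrices $E_\pm$ appear in [BFZ, BZ]. The conjugacy of the groups was proved for the moves between reduced words in [SSVZ, Theorems 3.8, 3.9], and a similar rule for reflection groups is used in [BM]. The point of this note is to use the conjugacy to construct a locally constant function. Among recent related works, [WY] studies the sign vectors fixed by $\Gamma$, and [LL] computes the real cohomology in an acyclic setting.

In the first section we prove the matrix identity (Lemma 1.1) and derive from it the classification of compatible Poisson brackets, [GSV1, Theorem 1.4].

In the second section we prove the main theorem. This uses only Lemma 1.1 and two short lemmas, and no assumption is made on the rank of the exchange matrix.

In the last section we show directly that the refined open Bruhat cell in $G(k,N)$ has $3\cdot2^{N-1}$ components when $3\le k\le N-3$ and $N\ge7$.

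Statement numbers for [GSV1], [SSVZ] and [Z] refer to the arXiv versions.

## 1. Mutations and Poisson brackets

**1.1. Two monomial maps.** Let $Z=(z_{jk})$ be an integer $m\times n$ matrix, $m\le n$, with rows $z_1,\dots,z_m$. We write $A[p;q]$ for the upper left $p\times q$ block of a matrix $A$. Assume that $DZ[m;m]$ is skew-symmetric for some $D=\operatorname{diag}(d_1,\dots,d_m)$ with positive integer entries. An extended cluster $f=(f_1,\dots,f_n)$ consists of $m$ cluster variables followed by $n-m$ tropic variables.

Fix $i\in[1,m]$. For $\varepsilon=\pm$ put $M_\varepsilon=\prod_k f_k^{[\varepsilon z_{ik}]_+}$, where $[a]_+=\max(a,0)$. Mutation in direction $i$ is defined by

$$
\bar f_i=\frac{M_+}{f_i}+\frac{M_-}{f_i},\qquad \bar f_k=f_k\quad(k\ne i),\tag{1.1}
$$

$$
\bar z_{jk}=\begin{cases}-z_{jk}&\text{if } j=i\text{ or }k=i,\\ z_{jk}+\tfrac12\bigl(|z_{ji}|z_{ik}+z_{ji}|z_{ik}|\bigr)&\text{otherwise.}\end{cases}\tag{1.2}
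$$

Mutation is an involution and preserves the assumption on $Z$. Iterating it attaches a pair $(f_v,Z_v)$ to each vertex $v$ of the $m$-regular tree $\mathbb T_m$.

Keeping only the summand $M_\varepsilon/f_i$ in (1.1) gives a monomial map. Let $E_\varepsilon$ be its matrix of exponents. It acts on column vectors $\xi$ by changing only the $i$th coordinate:

$$
(E_\varepsilon\xi)_i=-\xi_i+\sum_k[\varepsilon z_{ik}]_+\,\xi_k .
$$

Let $e_1,\dots,e_n$ be the standard basis, and define transvections

$$
t_j\xi=\xi+(z_j\xi)\,e_j,\qquad j\in[1,m].\tag{1.3}
$$

Since $z_{ii}=0$ and $[a]_+-[-a]_+=a$, we have

$$
E_+^2=E_-^2=1,\qquad E_+E_-=t_i.\tag{1.4}
$$

**Lemma 1.1.** *For every $j\in[1,m]$ there exist signs $\varepsilon$ and $s$ such that*

$$
\bar z_j=s\,z_jE_\varepsilon,\qquad E_\varepsilon e_j=s\,e_j .
$$

*Consequently, $\bar t_j=E_\varepsilon t_jE_\varepsilon$. For $j=i$ either $\varepsilon$ may be taken.*

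*Proof.* For $j=i$ take $s=-1$ and use $z_{ii}=0$.

For $j\ne i$ take $s=1$, and choose $\varepsilon$ with $\varepsilon z_{ji}\ge0$. The second line of (1.2) becomes $\bar z_{jk}=z_{jk}+z_{ji}[\varepsilon z_{ik}]_+$. Together with $\bar z_{ji}=-z_{ji}$, this says that $\bar z_j=z_jE_\varepsilon$. Skew-symmetrizability gives $\varepsilon z_{ij}\le0$, so $E_\varepsilon e_j=e_j$.

The last formula follows because $t_j=1+e_jz_j$. $\square$

**1.2. Compatible brackets.** This subsection is not used in the rest of the paper. We work over a field of characteristic zero.

A tuple $g$ is *log-canonical* for a Poisson bracket $\omega$ if $\omega(g_j,g_k)=\omega_{jk}g_jg_k$ with constant $\omega_{jk}$. Every skew-symmetric matrix $\Omega=(\omega_{jk})$ defines exactly one such bracket in the variables $f$. A monomial substitution with exponent matrix $P$ replaces $\Omega$ by $P\Omega P^T$. The bracket is *compatible* if all extended clusters are log-canonical.

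Write $j\sim k$ if $j$ and $k$ lie in the same irreducible block of $Z[m;m]$, and let $r$ be the number of blocks. Put $\widehat D=\operatorname{diag}(\hat d_1,\dots,\hat d_n)=\operatorname{diag}(d_1,\dots,d_m,1,\dots,1)$. The $\tau$-coordinates of [GSV1] are monomials $\tau_j=\prod_kf_k^{p_{jk}}$, where $P$ is nondegenerate and

$$
P[m;n]=Z,\qquad \hat d_kp_{kj}=-d_jz_{jk}\quad(j\le m,\ k\le n).\tag{1.5}
$$

**Theorem 1.2.** *If $\operatorname{rank}Z=m$, the compatible brackets form a vector space of dimension $r+\binom{n-m}2$. In $\tau$-coordinates they are exactly the brackets whose coefficient matrix satisfies $\Omega^\tau[m;n]=\Lambda Z\widehat D^{-1}$, where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ and $\lambda_j=\lambda_k$ for $j\sim k$.*

*Proof.* Let $f$ be log-canonical with matrix $\Omega$. For $k\ne i$,

$$
\frac{\omega(\bar f_i,f_k)}{\bar f_if_k}=\frac{c_+M_++c_-M_-}{M_++M_-},\qquad c_\varepsilon=(E_\varepsilon\Omega)_{ik},\qquad c_+-c_-=(z_i\Omega)_k .
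$$

As $z_i\neq0$, this expression is constant only if $c_+=c_-$. So compatibility implies

$$
z_j\Omega=\delta_je_j^T\quad\text{for all }j\in[1,m]\text{ and some constants }\delta_j.\tag{1.6}
$$

Conversely, under (1.6) the same formula shows that $\bar f$ is log-canonical, with $\bar\Omega=E_\varepsilon\Omega E_\varepsilon^T$ for both signs $\varepsilon$. Lemma 1.1 gives $\bar z_j\bar\Omega=s\,z_j\Omega E_\varepsilon^T=\delta_je_j^T$. Thus (1.6) propagates through $\mathbb T_m$ (compare [BZ, Section 3]) and is equivalent to compatibility.

Complete $Z$ to any nondegenerate matrix $P$, and put $\Omega^\tau=P\Omega P^T$. Then (1.6) reads $\omega^\tau_{jk}=\delta_jp_{kj}$ for $j\le m$, $k\le n$. With $\lambda_j=-d_j\delta_j$, these equations are consistent with skew-symmetry exactly when $(\lambda_j-\lambda_k)z_{jk}=0$ for all $j,k\le m$. This leaves $r$ parameters, which are determined by $\Omega$ through (1.6). The $\binom{n-m}2$ entries $\omega^\tau_{jk}$ with $m<j<k$ are free. Finally, under (1.5) we have $\delta_jp_{kj}=\lambda_jz_{jk}/\hat d_k$. $\square$

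## 2. The real cluster manifold

**2.1. Charts and octants.** Let $\mathcal X^0=\bigcup_{v\in\mathbb T_m}X_v^0$ be the set of real points of the cluster manifold at which the tropic variables do not vanish. One may glue the charts $X_v^0$ along the edges of the tree, or take their union in the spectrum of the cluster algebra. Either way the following two properties hold, and we use nothing else.

- **(A)** Each $X_v^0$ is open, and $f_v$ maps it homeomorphically onto $(\mathbb R\setminus0)^n$.
- **(B)** For an edge $(v,\bar v)$ labeled by $i$, the set $X_v^0\cap X_{\bar v}^0$ is given in $X_v^0$ by $M_++M_-\ne0$. On it, the two coordinate systems are related by (1.1).

By (B), adjacent charts have the same closure. Since the tree is connected, every chart is dense. Hence any finite intersection of charts is dense as well.

For $\xi\in\mathbb F_2^n$, the *octant* $X_v^0(\xi)$ is given by the inequalities $(-1)^{\xi_k}f_{v,k}>0$, $k\in[1,n]$. We call $\xi$ the *sign vector* of its points. Octants are open and connected. From now on the matrices $E_\pm$ and $t_j$ are reduced modulo 2.

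**Lemma 2.1.** *For an edge $(v,\bar v)$, the octants of $X_{\bar v}^0$ that meet $X_v^0(\xi)$ are exactly $X_{\bar v}^0(E_+\xi)$ and $X_{\bar v}^0(E_-\xi)$.*

*Proof.* On $X_v^0(\xi)$ the sign of $M_\varepsilon/f_i$ is $(-1)^{(E_\varepsilon\xi)_i}$. A nonzero sum of two real numbers has the sign of one of them, so by (1.1) no other octant is met.

If $z_i\ne0$, then $|M_+/M_-|$ takes all positive values on $X_v^0(\xi)$, so either summand can dominate. If $z_i=0$, the summands are equal. In both cases both octants are met. $\square$

**2.2. Connected components.** Let $\Gamma_v\subset GL_n(\mathbb F_2)$ be the group generated by the transvections $t_1,\dots,t_m$ of the matrix $Z_v$.

**Lemma 2.2.** *For an edge $(v,\bar v)$, the maps $E_+$ and $E_-$ induce one and the same bijection $\mathbb F_2^n/\Gamma_v\to\mathbb F_2^n/\Gamma_{\bar v}$.*

*Proof.* By (1.4), $E_-=E_+t_i=t_iE_+$ modulo 2. Lemma 1.1 now shows that $E_+\bar t_iE_+=t_i$, and that $E_+\bar t_jE_+$ is either $t_j$ or $t_it_jt_i$ for $j\ne i$. These elements generate $\Gamma_v$. Hence $E_+\Gamma_{\bar v}E_+=\Gamma_v$, and $E_+$ induces a bijection between the sets of orbits. The map $E_-=E_+t_i$ induces the same one. $\square$

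**Theorem 2.3.** *For any vertex $v$, the number of connected components of $\mathcal X^0$ equals the number of $\Gamma_v$-orbits in $\mathbb F_2^n$. More precisely, every component contains an octant $X_v^0(\xi)$, and two such octants lie in the same component if and only if their sign vectors lie in the same orbit.*

*Proof.* By (A), components are open. So each of them meets the dense chart $X_v^0$, and therefore contains an octant.

Let $(v,\bar v)$ be the edge labeled by $i$. Since $E_-t_i=E_+$, Lemma 2.1 shows that $X_v^0(\xi)$ and $X_v^0(t_i\xi)$ both meet the connected set $X_{\bar v}^0(E_+\xi)$. Hence all the octants of one orbit lie in one component.

It remains to separate distinct orbits. For each vertex $u$, identify $\mathbb F_2^n/\Gamma_u$ with $\mathbb F_2^n/\Gamma_v$ by composing the bijections of Lemma 2.2 along the unique path from $v$ to $u$. Sending a point of $X_u^0$ to the orbit of its sign vector defines a locally constant function

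$$
c_u\colon X_u^0\to\mathbb F_2^n/\Gamma_v .
$$

By Lemmas 2.1 and 2.2, the functions of adjacent charts agree on their overlap. So any two functions $c_u$, $c_w$ agree on the intersection of all the charts along the path from $u$ to $w$. This intersection is dense and the functions are locally constant, so they agree on all of $X_u^0\cap X_w^0$.

The $c_u$ thus define a locally constant function on $\mathcal X^0$. It is constant on components and takes the value $\Gamma_v\xi$ on $X_v^0(\xi)$. $\square$

**Corollary 2.4.** *The same conclusion holds for any space covered by $m+1$ charts that are indexed by $v$ and its neighbors and satisfy* (A) *and* (B).

*Proof.* Replace $\mathbb T_m$ in the proof by the star of $v$. $\square$

In particular, the union $S(X_v^0)\subset\mathcal X^0$ of these $m+1$ charts has as many components as $\mathcal X^0$. This is [GSV1, Theorem 2.7].

*Remarks.* 1. In [GSV1] the transvections are written through the form $\eta(e_j,e_k)=d_jz_{jk}$. This agrees with (1.3) modulo 2 when all $d_j$ are odd, in particular in the skew-symmetric case. In general the factor $d_j$ must be omitted, as it is in [Z]. For example, for $Z=\left(\begin{smallmatrix}0&1\\-2&0\end{smallmatrix}\right)$ the form vanishes modulo 2, which would give four components. But the relation $f_1\bar f_1=1+f_2$ joins the two octants with $f_2<0$, and there are three.

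2. The complement of $S(X_v^0)$ can have codimension one, so the method of [Z] does not cover Theorem 2.3. In type $A_3$ without tropic variables, $f_1\bar f_1=f_3\bar f_3=1+f_2$. The hypersurface $f_2=-1$ in the chart $(\bar f_1,f_2,\bar f_3)$ has $f_1=f_3=0$, and so lies outside $S(X_v^0)$.

## 3. Refined open Bruhat cells in Grassmannians

**3.1. Reduction to orbits.** Let $k\ge2$ and $l=N-k\ge2$. The *refined open Bruhat cell* $\Pi\subset G(k,N)$ consists of the real points at which all $N$ Plücker coordinates with cyclically consecutive indices are nonzero. Represent its points by matrices $(J\mid Y)$, where $J$ is the antidiagonal unit matrix and $Y=(y_{ij})$ is a $k\times l$ matrix.

Let $F_{ij}$ be the largest solid minor of $Y$ with lower right entry $y_{ij}$, and put $F_{ij}=1$ if $ij=0$. Then $\Pi$ is the open subset of $\mathbb R^{kl}$ where the $N-1$ minors $F_{ij}$ with $i=k$ or $j=l$ are nonzero. We take these as tropic variables and the other $F_{ij}$ as cluster variables, so that $n=kl$ and $n-m=N-1$. The matrix $Z$ is defined by the exchange relations

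$$
F_{ij}\bar F_{ij}=F_{i+1,j+1}F_{i-1,j}F_{i,j-1}+F_{i-1,j-1}F_{i+1,j}F_{i,j+1}.\tag{3.1}
$$

Up to labeling and signs, this is the initial cluster of [GSV1, Section 3.3]. Write $\Gamma$ for its group. The first step of the next proof is [GSV1, Proposition 3.6], and the last step follows [Z, Lemma 3.6].

**Lemma 3.1.** *The components of $\Pi$ are in bijection with the $\Gamma$-orbits in $\mathbb F_2^n$.*

*Proof.* We first check that $\bar F_{ij}$ is a polynomial in $Y$. By symmetry, assume $i\le j$. Adjoin to $Y$ a zeroth column $(1,0,\dots,0)^T$. Let $G$ be the minor in rows $1,\dots,i-1,i+1$ and columns $[j-i+1,j]$.

Consider the two submatrices in rows $[1,i+1]$ and columns $[j-i+1,j+1]$ or $[j-i,j]$. Apply Jacobi's determinantal identity to each, with respect to its last two rows and its two outer columns. Modulo $F_{ij}$ this gives

$$
F_{i+1,j+1}F_{i-1,j}\equiv-F_{i,j+1}G,\qquad F_{i+1,j}F_{i-1,j-1}\equiv F_{i,j-1}G .
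$$

So the right hand side of (3.1) is divisible by $F_{ij}$.

Next, order the entries of $Y$ lexicographically. Expanding the minor, and then using (3.1), we get

$$
F_{pq}=F_{p-1,q-1}\,y_{pq}+\cdots,\qquad \bar F_{ij}=F_{i-1,j}F_{i,j-1}\,y_{i+1,j+1}+\cdots,\tag{3.2}
$$

where the dots denote polynomials in earlier entries. The first formula expresses the $y_{pq}$, one after another, as Laurent polynomials in the initial extended cluster.

Now replace $F_{ij}$ by $\bar F_{ij}$. By (3.1), $F_{ij}$ is a Laurent polynomial in the new variables. The recursion divides by $F_{ij}$ only to find $y_{i+1,j+1}$, and there we use the second formula instead. So the $y_{pq}$ are Laurent polynomials in each adjacent extended cluster too. The nonvanishing loci of these $m+1$ extended clusters are therefore charts in $\Pi$ satisfying (A) and (B), and Corollary 2.4 applies to their union.

At a point of $\Pi$ outside this union, either two distinct minors $F_{ij}$, $F_{pq}$ vanish, or $F_{ij}=\bar F_{ij}=0$. The minors are distinct irreducible polynomials, and $F_{ij}$ does not divide $\bar F_{ij}$, by (3.2). The complement of the union thus has codimension at least two, and deleting it does not change the number of components. $\square$

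**3.2. Counting the orbits.** Join each vertex $(i,j)$ of the $k\times l$ grid to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$, whenever these exist. Let $\eta$ be the alternating form on $V=\mathbb F_2^n$ given by the adjacency matrix of this graph. Let $Q$ be the quadratic form with polarization $\eta$ that equals 1 on every basis vector.

Put $t_a\xi=\xi+\eta(\xi,a)a$. The generators of $\Gamma$ are the $t_{e_j}$, where $j$ runs over the cluster vertices. Let $U$ be the span of these $e_j$. The group $\Gamma$ preserves $Q$ and every coset of $U$.

Call a vector *admissible* if it lies in the orbit of one of these $e_j$. If $a$ is admissible, then $Q(a)=1$ and $t_a\in\Gamma$. If $a$ and $b$ are admissible and $\eta(a,b)=1$, then $a+b=t_ab$ is admissible.

The following lemma belongs to the theory developed in [J, BH, SSVZ, S], from which we take the use of $E_6$. We include a direct proof.

**Lemma 3.2.** *Let $k,l\ge3$ and $k+l\ge7$. In each coset of $U$, the vectors not fixed by $\Gamma$ form exactly two orbits.*

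*Proof.* The cluster vertices contain a $2\times3$ or $3\times2$ block. Number its vertices $1,\dots,6$ so that two are adjacent exactly when their numbers differ by 1 or 2. The admissible vectors

$$
e_1+e_2,\quad e_1,\quad e_3,\quad e_5+e_6,\quad e_6,\quad e_1+e_4+e_5+e_6=t_3t_5t_6t_4t_3e_1
$$

form the Dynkin diagram $E_6$ with respect to $\eta$: the first five make a chain, and the last is joined to $e_3$. They identify $W=\langle e_1,\dots,e_6\rangle$ with the $E_6$ root lattice modulo 2, on which $\eta$ is nondegenerate. Decompose vectors as $\xi=\xi'+\xi''$ according to $V=W\oplus W^\perp$. The transvections along these six vectors generate a subgroup $H\subset\Gamma$. It fixes $W^\perp$ pointwise and acts on $W$ as the Weyl group.

By nondegeneracy, $\sum_{x\in W}(-1)^{Q(x)+\lambda(x)}=\pm8$ for every linear form $\lambda$. So the number of $x\in W$ with prescribed values of $Q$ and of $s$ independent linear forms differs from $2^{5-s}$ by at most 4. It is at most 36 for $s=0$, at least 12 for $s=1$, and at least 4 for $s=2$.

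The 72 roots of $E_6$ are conjugate under the Weyl group. They give 36 distinct vectors modulo 2: if $\alpha\ne\pm\beta$ were congruent roots, both $\alpha+\beta$ and $\alpha-\beta$ would have squared length at least 8, whereas these squared lengths add up to 8. Hence $t_a\in H$ for every $a\in W$ with $Q(a)=1$.

Given distinct nonzero $x,y\in W$ with $Q(x)=Q(y)$, choose $w\in W$ with $Q(w)=Q(x)$ and $\eta(x,w)=\eta(y,w)=1$. Then $t_{w+y}t_{x+w}x=y$. So $H$ is transitive on the nonzero vectors of $W$ with a given value of $Q$.

For each cluster vertex $j$ outside the block, take a shortest path $j_0,j_1,\dots,j_p=j$ from the block to $j$ through cluster vertices. The vector $a_j=e_{j_1}+\dots+e_{j_p}$ is admissible, and $a_j'\ne0$ because $\eta(a_j,e_{j_0})=1$. The $a_j$ together with $W$ span $U$.

Let $\xi$ be a vector not fixed by $\Gamma$. If $\xi'=0$, then $\eta(\xi,a_j)=1$ for some $j$, and $t_{a_j}\xi$ has a nonzero $W$-component. So we may assume $\xi'\ne0$.

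For any $j$, we can use $H$ to replace $\xi'$ by a vector $x\notin\{0,a_j'\}$ with $\eta(x+\xi'',a_j)=1$, since at least 12 vectors satisfy this equation and $Q(x)=Q(\xi')$. Applying $t_{a_j}$ then adds $a_j''$ to $\xi''$ and leaves the $W$-component nonzero. Repeating this step and finally applying $H$, we reach every vector of $\xi+U$ that has a nonzero $W$-component and the same value of $Q$.

In each coset, both values of $Q$ occur among the vectors with a nonzero $W$-component, and none of these vectors is fixed. $\square$

**Theorem 3.3.** *For $3\le k\le N-3$ and $N\ge7$, the refined open Bruhat cell in $G(k,N)$ has $3\cdot2^{N-1}$ connected components.*

*Proof.* There are $2^{N-1}$ cosets of $U$, and by Lemma 3.2 each contains two orbits that are not fixed points. The fixed points form the kernel of $Z$ modulo 2. The last nonzero entry of row $(i,j)$ of $Z$ is a 1 in column $(i+1,j+1)$, so the rows are independent modulo 2. Hence there are $2^{n-m}=2^{N-1}$ fixed points. It remains to apply Lemma 3.1. $\square$

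*Remark.* The bound $N\ge7$, which is stated in the introduction of [GSV1], is needed, although Proposition 3.10 there also includes $G(3,6)$. In that case $\Gamma$ is generated by the transvections along a $D_4$ star with center $e_3$ and leaves $e_1$, $e_4$, $e_2+e_3$. The differences between the pairings of $\xi$ with the three leaves are constant on each coset of $U$. Inspecting the 16 vectors of a coset gives five orbits in each of the 8 cosets where these differences vanish, and two in each of the other 24. The total is 88.
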